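\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp conditions for boundary detachment in the total variation flow with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the boundary layer can detach in the total variation flow with a dynamic boundary condition of parameter $\tau$. All solutions starting from a $W^{1,p}$ function and its trace stay attached if and only if the mean curvature of the boundary is at least $-1/\tau$ and $p\ge 5/3$ in the plane, $p\ge2$ in higher dimensions. The positive part follows from an optimal pointwise estimate of the gap between the trace and the boundary value. We also settle the coherency conjecture of Giga, Nakayashiki, Rybka and Shirakawa. As formulated, in terms of averages, it is false. Its pointwise form holds on the interior of the contact set of every admissible facet, with no regularity assumption on the Cahn--Hoffman field.
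\end{abstract}

\section{Introduction}

We study the system which formally reads
\begin{equation}\label{eq1}
\begin{array}{ll}
u_t=\di\left(\dfrac{\nabla u}{|\nabla u|}\right)&\text{in }\Omega\times(0,\infty),\\[2.5ex]
\tau v_t=-\dfrac{\nabla u}{|\nabla u|}\cdot\nu&\text{on }\Gamma\times(0,\infty),\\[2.5ex]
\partial u/\partial\nu=0&\text{on }(\partial\Omega\setminus\Gamma)\times(0,\infty),\\[1ex]
u(0)=u_0,\quad v(0)=v_0.
\end{array}
\end{equation}
Here $\Omega\subset\bR^N$, $N\ge2$, is a bounded domain with outer normal $\nu$, the set $\Gamma$ is a part of its boundary, and $\tau>0$. The function $v$ plays the role of the boundary value of $u$. However, the energy behind \eqref{eq1} only penalizes the \emph{gap}
\[
J(t)=\gamma u(t)-v(t),
\]
where $\gamma$ is the trace. One says that the boundary layer \emph{detaches} if a gap opens on a set of positive surface measure.

The problem was introduced by Giga, Nakayashiki, Rybka and Shirakawa \cite{GNRS}. They proved well-posedness, computed one-dimensional and radial solutions, and found detachment at the inner circle of an annulus. For general domains they studied the instantaneous velocity of a facet touching $\Gamma$. Let $\kappa$ be the sum of the principal curvatures of $\partial\Omega$, positive for a ball. Conjecture 6.9 of \cite{GNRS} predicts that admissible facets are \emph{coherent}, i.e.\ move together with the boundary value, if $\inf\kappa>-1/\tau$. Theorem 6.10 and Corollary 6.1 there prove the equality of the two velocities on $\Gamma$, assuming that a minimizing Cahn--Hoffman field is of class $C^2$ up to the boundary. Later, Giga, \L asica and Rybka \cite{GLR} derived \eqref{eq1} from a boundary layer problem and identified its Neumann and Dirichlet limits. We are not aware of an earlier result excluding detachment for the flow in a general domain.

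Two neighbouring questions are better understood. The first concerns interior jumps, which the total variation flow does not create or enlarge, see \cite{CCN,CJN,GKL}. The second is the attainment of a fixed boundary datum in the least gradient problem. Under suitable convexity assumptions, continuous data are attained \cite{SWZ}, and so are almost everywhere continuous ones \cite{Gorny}. Meyer \cite{Meyer} proved attainment of data in $BV$, or in $W^{\sigma,p}$ with $\sigma p\ge2$, for a large class of stationary problems with linear growth. On the other hand, Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose characteristic function is not attained, see also \cite{DS}. In \eqref{eq1} the boundary datum is itself an unknown, and its equation contains no smoothing term.

Our aim is to find the exact conditions under which detachment is impossible. They involve the curvature and the exponent
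\begin{equation}\label{theta}
\theta=\begin{cases}2/3&\text{if }N=2,\\ 1&\text{if }N\ge3.\end{cases}
\end{equation}
The main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{intro}
|J(t)|\le\Big(|J(0)|-\Big(\kappa+\frac1\tau\Big)t\Big)_+\qquad\text{a.e.\ on }\Gamma,\text{ for all }t\ge0.
\end{equation}
It holds for every $u_0\in BV(\Omega)\cap L^2(\Omega)$, provided that $v_0\in L^2(\Gamma)$ is locally in $BV$, or locally in $W^{\sigma,p}$ with $\sigma p\ge\theta$, or continuous almost everywhere. Thus no gap opens where $\kappa\ge-1/\tau$, and an existing gap closes in finite time where $\kappa>-1/\tau$.

Both the rate and the exponent are optimal. Theorem \ref{concave} shows that $\kappa+1/\tau$ cannot be improved at any point of $\Gamma$. Theorem \ref{rough} gives, in every domain, bounded data with $J(0)=0$ which detach instantly, although $v_0\in W^{\sigma,p}$ whenever $\sigma p<\theta$. So even a ball does not prevent detachment for all data of finite energy. Together these results give the characterization stated in the abstract, see Corollary \ref{final}.

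We also return to facets. Theorem \ref{facet} proves the pointwise equality of velocities on the interior of the contact set, wherever $\kappa\ge-1/\tau$. It needs no regularity of the minimizer, and it implies the conjecture for calibrable facets. Coherency is defined in \cite{GNRS} through averages, and in that form the conjecture fails already in a ball, see Proposition \ref{cheese}.

The paper is arranged as follows. Section \ref{sprel} recalls the notion of solution and provides the comparison tools. In Section \ref{sreg} we show that the regularity of $v_0$ persists in time. There we mix a solution with its inner variation, an idea of Valkonen \cite{Val} developed by Chambolle and \L asica \cite{CL} for jumps in denoising problems. Section \ref{sgap} contains the proof of \eqref{intro}, and Section \ref{sfacet} deals with facets. The examples of detachment are constructed in Section \ref{sex}. The second of them is a quantitative and parabolic version of the mechanism discovered in \cite{ST}.

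\section{Preliminaries}\label{sprel}

We write $n=N-1$ and $r_\pm=\max\{\pm r,0\}$. We assume that $\partial\Omega$ is of class $C^1$, that $\Gamma\neq\emptyset$ is relatively open in $\partial\Omega$, and that $\partial\Omega$ is of class $C^2$ near every point of $\Gamma$. A closed set $\Gamma$ with $\cH^n$-negligible relative boundary yields the same flow as its interior. Integrals and null sets on $\partial\Omega$ refer to $\cH^n$. References to \cite{GNRS} follow the numbering of the arXiv version.

\paragraph{Notation in $BV$ theory (cf.\ \cite{AFP,Anz}).}
For $w\in BV(\Omega)$ we write $Dw=\nabla w\,dx+D^sw$. If $T\in C^1(\bR)$ and $0\le T'\le1$, the chain rule \cite[Theorem 3.96]{AFP} gives $\nabla T(w)=T'(w)\nabla w$ and $DT(w)=\vartheta\,Dw$ with a Borel function $0\le\vartheta\le1$.

Let $X_2(\Omega)=\{z\in L^\infty(\Omega;\bR^N):\di z\in L^2(\Omega)\}$. A field $z\in X_2(\Omega)$ has a normal trace with $|[z\cdot\nu]|\le\|z\|_\infty$. For $w\in BV(\Omega)\cap L^2(\Omega)$, Anzellotti's pairing $(z,Dw)$ is a measure, bilinear in $z$ and $w$. It satisfies $|(z,Dw)|\le\|z\|_\infty|Dw|$, and its absolutely continuous part is $z\cdot\nabla w\,dx$. For Lipschitz $\varphi$ we have
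\begin{equation}\label{GG}
\int_\Omega\varphi w\di z+\int_\Omega w\,z\cdot\nabla\varphi+\int_\Omega\varphi\,(z,Dw)=\int_{\partial\Omega}\varphi\,\gamma w\,[z\cdot\nu].
\end{equation}

\paragraph{The evolution problem.}
We equip $H=L^2(\Omega)\times L^2(\Gamma)$ with the inner product
\[
((u,v),(\tilde u,\tilde v))_\tau=\int_\Omega u\tilde u+\tau\int_\Gamma v\tilde v.
\]
System \eqref{eq1} is the gradient flow in $H$ of
\[
E(u,v)=\int_\Omega|Du|+\int_\Gamma|\gamma u-v|,\qquad D(E)=(BV(\Omega)\cap L^2(\Omega))\times L^2(\Gamma).
\]
We use the following facts from \cite[Theorems 4.3, 5.1 and Corollary 5.1]{GNRS}. For $U_0\in D(E)$ there is a unique $U=(u,v)\in W^{1,2}_{loc}([0,\infty);H)$ with $U(0)=U_0$ and $U_t\in-\partial_\tau E(U)$ for a.e.\ $t$. It satisfies $E(U(t))\le E(U_0)$ for all $t$. The set $-\partial_\tau E(u,v)$ consists of the pairs $(\di z,-[z\cdot\nu]/\tau)$, where $z\in X_2(\Omega)$, $[z\cdot\nu]=0$ on $\partial\Omega\setminus\Gamma$, and
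\begin{equation}\label{sub}
|z|\le1,\qquad(z,Du)=|Du|,\qquad-[z\cdot\nu]\in\Sgn(\gamma u-v)\ \text{ on }\Gamma.
\end{equation}
Here $\Sgn 0=[-1,1]$. In particular,
\begin{equation}\label{speed}
|v_t|\le1/\tau,\qquad\text{and}\qquad v_t=1/\tau\ \text{ where }\gamma u>v.
\end{equation}
If $U$ is a solution, then so is $-U$.

\paragraph{Charts.}
After a rigid motion, every point of $\Gamma$ is the center of a \emph{chart}
\[
Z=\{(x',x_N):|x'|<R,\ |s|<R\},\qquad s=x_N-g(x').
\]
Here $g$ is $C^2$ on the closed ball, $|\nabla g|\le1$, $\Omega\cap Z=Z\cap\{s>0\}$ and $\partial\Omega\cap Z=Z\cap\{s=0\}\subset\Gamma$. We use $(x',s)$ as coordinates; their Jacobian is one. Functions on $\Gamma\cap Z$ are viewed as functions on the \emph{base} $\{|x'|<R\}$. We put $W=|\nabla s|\in[1,\sqrt2]$ and extend the normal by $\nu=-\nabla s/W$. Then $\di\nu=\kappa(x')$ in $Z$.

\paragraph{Comparison tools.}
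We fix $\Theta\in C^1(\bR)$ with $0\le\Theta,\Theta'\le1$, which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. We set $G(r)=\int_0^r\Theta$. The first lemma is the usual inequality behind complete accretivity, cf.\ \cite{BC}.

\begin{lem}\label{mix}
Let $T\in C^1(\bR)$, $0\le T'\le1$, and let $U=(u,v)$, $\tilde U=(\tilde u,\tilde v)$ belong to $D(E)$. Put $P=(\psi,\psi_\Gamma)=(T(u-\tilde u),T(v-\tilde v))$. Then
\[
|D(u-\psi)|+|D(\tilde u+\psi)|\le|Du|+|D\tilde u|,\qquad E(U-P)+E(\tilde U+P)\le E(U)+E(\tilde U).
\]
\end{lem}
\begin{proof}
The chain rule gives $D(u-\psi)=(1-\vartheta)Du+\vartheta D\tilde u$ and $D(\tilde u+\psi)=\vartheta Du+(1-\vartheta)D\tilde u$. By the mean value theorem,
\[
\gamma\psi-\psi_\Gamma=\vartheta_\Gamma\big((\gamma u-v)-(\gamma\tilde u-\tilde v)\big),\qquad0\le\vartheta_\Gamma\le1.
\]
So the two new gaps are also complementary convex combinations of the old ones. We conclude by the triangle inequality.
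\end{proof}

\begin{cor}\label{comp}
(a) If $U,\tilde U$ are solutions and $U_0\le\tilde U_0$, then $U(t)\le\tilde U(t)$, and the quantity $\int_\Omega(\tilde u-u)+\tau\int_\Gamma(\tilde v-v)$ is constant in time.

(b) Let $b$ be a smooth monotone function of $|x-x_0|$. Assume that it is constant near $x_0$, and constant outside a closed ball centered at $x_0$ and disjoint from $\partial\Omega\setminus\Gamma$. Then $U_0\le(b,b)$ implies $U(t)\le(b+Ct,b+Ct)$ for some $C$. The analogous lower bound also holds.
\end{cor}
\begin{proof}
If $A\in\partial_\tau E(U)$ and $\tilde A\in\partial_\tau E(\tilde U)$, then Lemma \ref{mix} with $T=\Theta$ gives $(A-\tilde A,P)_\tau\ge0$. Hence, in case (a), $\int_\Omega G(u-\tilde u)+\tau\int_\Gamma G(v-\tilde v)$ does not increase, and so it remains zero. The conservation law follows from \eqref{GG}.

In case (b), multiply $\pm(x-x_0)/|x-x_0|$ by a smooth cut-off function which equals one on the support of $\nabla b$ and vanishes near $x_0$ and near $\partial\Omega\setminus\Gamma$. For the right sign, this field satisfies \eqref{sub} for $(b,b)$. It defines a bounded element $\tilde A$ of $\partial_\tau E(b,b)$. We repeat the argument with $\tilde U=(b+Ct,b+Ct)$ and $C=\|\tilde A\|_\infty$.
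\end{proof}

All the barriers below enter through the next lemma. Its hypotheses are needed only near the support of $\varphi$.

\begin{lem}\label{cal}
Let $u\in BV(\Omega)\cap L^2(\Omega)$ and $z,\zeta\in X_2(\Omega)$, with $|z|,|\zeta|\le1$ and $(z,Du)=|Du|$. Let $w$ and $\varphi\ge0$ be Lipschitz, and assume $\zeta\cdot\nabla w=|\nabla w|$ a.e. Then $\psi=\Theta(u-w)$ satisfies
\begin{equation}\label{key}
\int_\Omega\varphi\psi\,(\di z-\di\zeta)\le\int_{\partial\Omega}\varphi\,\gamma\psi\,\big([z\cdot\nu]-[\zeta\cdot\nu]\big)-\int_\Omega\psi\,(z-\zeta)\cdot\nabla\varphi.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{GG} it suffices to show that $(z-\zeta,D\psi)\ge0$. The absolutely continuous part has density $\Theta'(u-w)(z-\zeta)\cdot(\nabla u-\nabla w)$. It is nonnegative, because $z\cdot\nabla u=|\nabla u|$ and $\zeta\cdot\nabla w=|\nabla w|$. Next, $D^s\psi=\vartheta D^su$ with $0\le\vartheta\le1$. Therefore the singular parts satisfy
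\[
(z,D\psi)^s=|D^su|-(z,D(u-\psi))^s\ge\vartheta|D^su|=|D^s\psi|\ge(\zeta,D\psi)^s.\qedhere
\]
\end{proof}

\section{Tangential regularity of the boundary value}\label{sreg}

In this section we work in a fixed chart. For an exponent $q\ge2$ we define the even convex function $\beta$ by
\[
\beta(0)=0,\qquad\beta'(r)=\frac1{q-1}\Big(\frac{r}{\sqrt{1+r^2}}\Big)^{q-1}\quad\text{for }r\ge0.
\]
It is of class $C^2$, with $|\beta'|\le1$ and $0\le\beta''\le1$, and it is comparable to $\min\{|r|^q,|r|\}$. In particular, $\beta(a+b)\le C\beta(a)+C\beta(b)$. We write $\delta_\xi v(x')=v(x'+\xi)-v(x')$. For a ball $B$ compactly contained in the base we set
\[
L(v;B)=\limsup_{\xi\to0}|\xi|^{-\theta}\int_B\beta(\delta_\xi v)\,dx',
\]
where $\theta$ is given by \eqref{theta}. The ball $kB$ has the center of $B$ and $k$ times its radius.

\begin{defn}
A function $v$ is \emph{$q$-regular} in the chart if, for a.e.\ point $y$ of the base, $L(v;B_r(y))=o(r^n)$ as $r\to0$.
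\end{defn}

\begin{lem}\label{classes}
Functions in $BV_{loc}$ are $2$-regular. Functions in $W^{\sigma,p}_{loc}$, where $0<\sigma<1$, $1\le p<\infty$ and $\sigma p\ge\theta$, are $\max\{p,2\}$-regular.
\end{lem}
\begin{proof}
In the second case $\beta(r)\le C|r|^p$. Moreover, $\|\delta_\xi v\|_{L^p(B)}=o(|\xi|^\sigma)$, by the embedding $W^{\sigma,p}\subset B^\sigma_{p,\infty}$ and the density of smooth functions. Hence $L(v;B)=0$.

In the first case we write
\[
\delta_\xi v=\int_0^1\xi\cdot\nabla v(\cdot+t\xi)\,dt+S_\xi,\qquad\limsup_{\xi\to0}|\xi|^{-1}\|S_\xi\|_{L^1(B)}\le|D^sv|(\bar B).
\]
By Jensen's inequality and dominated convergence, the first term contributes $o(|\xi|)$ to $\int_B\beta(\delta_\xi v)$. As $\beta$ is $1$-Lipschitz, we get $L(v;B)\le|D^sv|(\bar B)$. A singular measure has density zero a.e.
\end{proof}

We now show that regularity of $v_0$ is inherited by $v(t)$, however rough $u_0$ may be.

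\begin{prop}\label{prop}
Let $U_0\in D(E)$, and let $2B$ be compactly contained in the base. Then
\[
L(v(t);B)\le C(N,q)\,L(v_0;2B)\qquad\text{for all }t\ge0.
\]
In particular, if $v_0$ is $q$-regular in the chart, then so is $v(t)$.
\end{prop}
\begin{proof}
\emph{Step 1. Inner variations.} Fix $\rho\in(0,R)$ and $\chi\in C_c^\infty(2B\times(-\rho,\rho))$ with $0\le\chi\le1$ and $\chi=1$ on $B\times\{0\}$. For small $\xi\in\bR^n$, the map
\[
\Psi:(x',s)\mapsto(x'+\chi(x',s)\xi,\,s),
\]
extended by the identity, is a $C^2$ diffeomorphism of $\bR^N$ preserving $\Omega$ and $\Gamma$. Since $g\in C^2$, in Cartesian coordinates we have
\begin{equation}\label{DPsi}
D\Psi=I+M(x)[\xi]+o(|\xi|)\quad\text{uniformly in }x,
\end{equation}
where $M(x)[\xi]$ is linear in $\xi$, and continuous and compactly supported in $x$. Both the Jacobian of $\Psi$ and its tangential Jacobian $\mathcal J_\Gamma$ on $\Gamma$ are $1+O(|\xi|)$. For $Y=(w,w_\Gamma)\in D(E)$ we put $R_\xi(Y)=E(Y\circ\Psi^{-1})-E(Y)$. A change of variables gives
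\begin{equation}\label{R}
R_\xi(Y)=\int_\Omega\Big(\det D\Psi\,\Big|D\Psi^{-T}\frac{Dw}{|Dw|}\Big|-1\Big)\,|Dw|+\int_\Gamma(\mathcal J_\Gamma-1)|\gamma w-w_\Gamma|.
\end{equation}
In particular, $|R_\xi(Y)|\le C|\xi|E(Y)$. In Steps 1 and 2 the constants may depend on $\chi$.

We set $\hat U=(\hat u,\hat v)=U\circ\Psi$, $P=(\psi,\psi_\Gamma)=(\beta'(u-\hat u),\beta'(v-\hat v))$, and
\[
\Phi_\xi(t)=\int_\Omega\beta(u-\hat u)+\tau\int_\Gamma\beta(v-\hat v).
\]
Then $\Phi_\xi'=(U_t-\hat U_t,P)_\tau$ for a.e.\ $t$. Since $-U_t\in\partial_\tau E(U)$, we have
\begin{align*}
(U_t,P)_\tau&\le E(U-P)-E(U),\\
-(U_t,P\circ\Psi^{-1})_\tau&\le E((\hat U+P)\circ\Psi^{-1})-E(\hat U\circ\Psi^{-1}).
\end{align*}
The products $(U_t,P\circ\Psi^{-1})_\tau$ and $(\hat U_t,P)_\tau$ differ by at most $C|\xi|\|U_t\|_H\|P\|_H$. We add the two inequalities and apply Lemma \ref{mix} with $T=\beta'$. This yields
\begin{equation}\label{Phi}
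\Phi_\xi'\le R_\xi(\hat U+P)-R_\xi(\hat U)+C|\xi|\,\|U_t\|_H\|P\|_H.
\end{equation}

\emph{Step 2. The right-hand side of \eqref{Phi} is $o(|\xi|)$.} Fix $t$ and a sequence $\xi\to0$ along which $\xi/|\xi|$ converges. Then $P\to0$ in $H$, and $\gamma\psi=\beta'(\gamma u-(\gamma u)\circ\Psi)\to0$ in $L^1(\Gamma)$. This takes care of the last term in \eqref{Phi}, and of the difference of the boundary integrals coming from \eqref{R}.

Next, $\hat u\to u$ strictly in $BV(\Omega)$. Both $u-\psi$ and $\hat u+\psi$ tend to $u$ in $L^1(\Omega)$. By Lemma \ref{mix}, the sum of their total variations is at most $2|Du|(\Omega)+o(1)$. Lower semicontinuity then forces $\hat u+\psi\to u$ strictly as well. By \eqref{DPsi}, the bulk integrand in \eqref{R}, divided by $|\xi|$, converges uniformly to a bounded continuous function of $x$ and $Dw/|Dw|$. We apply Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. It shows that the bulk integrals in $R_\xi(\hat U+P)/|\xi|$ and $R_\xi(\hat U)/|\xi|$ have the same limit. This proves the claim.

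By Lemma \ref{mix}, $E(\hat U+P)\le E(U)+E(\hat U)\le CE(U_0)$. So the right-hand side of \eqref{Phi} is also bounded by $C|\xi|(E(U_0)+\|U_t\|_H)$. Integrating in time and using dominated convergence, we obtain
\begin{equation}\label{Phi2}
\tau\int_B\beta(\delta_\xi v(t))\,dx'\le\Phi_\xi(t)\le\Phi_\xi(0)+o(|\xi|).
\end{equation}

\emph{Step 3. The initial term.} Here $C$ depends only on $N$ and $q$, while $|\xi|$ is small depending on $\chi$. The usual translation estimate in $BV$ gives
\[
\int_\Omega\beta(u_0-\hat u_0)\le\int_\Omega|u_0-u_0\circ\Psi|\le C|\xi|\,|Du_0|(2B\times(0,\rho)).
\]
On the boundary, put $y'=x'+\chi(x',0)\xi$. For $|\xi'|<|\xi|$ we have
\[
\beta(v_0(y')-v_0(x'))\le C\beta(v_0(x'+\xi')-v_0(x'))+C\beta(v_0(x'+\xi')-v_0(y')),
\]
and $|x'+\xi'-y'|<2|\xi|$. We average over $\xi'$ and integrate over $2B$. The map $x'\mapsto y'$ is a diffeomorphism of $2B$ with Jacobian close to one. Hence
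\[
\int_\Gamma\beta(v_0-\hat v_0)\le C\sup_{|\xi'|\le2|\xi|}\int_{2B}\beta(\delta_{\xi'}v_0)\,dx'.
\]
Since $\theta\le1$, inequality \eqref{Phi2} now gives
\[
L(v(t);B)\le CL(v_0;2B)+C\tau^{-1}|Du_0|(2B\times(0,\rho)).
\]
The last term tends to zero as $\rho\to0$.
\end{proof}

\section{The gap estimate}\label{sgap}

We will test the equation in a layer of thickness $\eps$, lying over the part of $\Gamma$ where $v_0$ is below a given level. This requires a cut-off function $\eta$ adapted to a sublevel set. Its Dirichlet integral must be small compared with $1/\eps$. It may be positive at wrong points, but only on a set whose measure is small compared with $\eps$.

\subsection{Cut-off functions}

The following lemma is the source of the exponent $\theta$.

\begin{lem}\label{cut}
Let $f:\bR^n\to[0,1]$ be measurable, with compact support in an open ball $B$. Let $q\ge2$, and assume that
\[
L:=\limsup_{\xi\to0}|\xi|^{-\theta}\|\delta_\xi f\|_{L^q}^q<\infty.
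\]
For each $\delta>0$ there are numbers $\eps_m\to0$ and Lipschitz functions $\eta_m:\bR^n\to[0,1]$, supported in $B$, such that
\[
\limsup_{m\to\infty}\Big(\frac{|\{\eta_m>0,\ f=0\}|}{\eps_m}+\eps_m\int|\nabla\eta_m|^2+|\{\eta_m<1,\ f=1\}|\Big)\le C(n,q)L+\delta.
\]
\end{lem}
\begin{proof}
Let $f_k$ be obtained by averaging $f$ over the dyadic cubes of side $2^{-k}$. Then $f_k\to f$ a.e., and by Jensen's inequality
\[
\|f-f_k\|_{L^q}^q\le2^{kn}\int_{[-2^{-k},2^{-k}]^n}\|\delta_\xi f\|_{L^q}^q\,d\xi.
\]
Thus the numbers $c_k=2^{k\theta}\|f_k-f_{k-1}\|_{L^q}^q$ are bounded, and $\limsup c_k\le CL$. Consequently,
\[
\Sigma_m:=\sum_{k\ge1}c_k2^{-|k-m|/6}\quad\text{satisfies}\quad\limsup_{m\to\infty}\Sigma_m\le CL.
\]
For large $k_0$ we can find a Lipschitz function $\eta_*:\bR^n\to[0,1]$, supported in $B\cap\{f_{k_0}>1/2\}$, with $|\{\eta_*<1,\ f=1\}|<\delta/2$.

For $m>k_0$ we put
\[
\eps_m=2^{-m\theta},\qquad a_k=a\big(2^{-|k-m|/(6q)}+2^{-k/(6q)}\big),
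\]
where $a=a(q)>0$ is so small that $\sum_{k\ge1}a_k<1/2$ for all $m$. We call a dyadic cube of generation $k>k_0$ \emph{bad} if $|f_k-f_{k-1}|>a_k$ on it. By Chebyshev's inequality, the number $N_k$ of such cubes satisfies
\begin{equation}\label{Nk}
N_k2^{-kn}\le Cc_k2^{-k\theta}\min\{2^{|k-m|/6},2^{k/6}\}.
\end{equation}
We set $r_k=2^{-k}$ if $n\ge2$, and $r_k=2^{-m/3}$ if $n=1$. For a bad cube $Q$ of generation $k\le m$ we define $\eta_Q=\min\{1,\dist(\cdot,Q)/r_k\}$. Let $\eta_m$ be the minimum of $\eta_*$ and all these functions.

Almost every point at which $\eta_m>0$ and $f=0$ lies in a bad cube of generation $k>m$. Indeed, at such a point $f_{k_0}-f>1/2>\sum a_k$. Hence, by \eqref{Nk},
\[
\eps_m^{-1}|\{\eta_m>0,\ f=0\}|\le C\sum_{k>m}c_k2^{-(k-m)(\theta-1/6)}\le C\Sigma_m.
\]
Next, $\int|\nabla\eta_Q|^2\le Cr_k^{n-2}$. The product $\eps_m2^{k(n-\theta)}r_k^{n-2}$ equals $2^{-(m-k)}$ if $n\ge2$, and $2^{-(m-k)/3}$ if $n=1$. Therefore
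\[
\eps_m\int|\nabla\eta_m|^2\le\eps_m\int|\nabla\eta_*|^2+C\Sigma_m.
\]
Finally, $|\{\eta_Q<1\}|\le3^n2^{-kn}$ if $n\ge2$, and $|\{\eta_Q<1\}|\le2^{-k}+2\cdot2^{-m/3}$ if $n=1$. Using both bounds in \eqref{Nk}, we get
\[
|\{\eta_m<1,\ f=1\}|\le\frac\delta2+C2^{-k_0/2}\sup_kc_k+C\Sigma_m.
\]
It remains to take $k_0$ large enough.
\end{proof}

\subsection{Comparison with the fastest boundary value}

By \eqref{speed} we have $v(t)\le v_0+t/\tau$. We first estimate the trace of $u$ against this upper bound.

\begin{prop}\label{step}
Let $U_0\in D(E)$, and let $v_0$ be $q$-regular in a chart. Then, for each $t>0$, a.e.\ on the base,
\begin{equation}\label{one}
\gamma u(t)\le v_0+\frac t\tau+\Big(J(0)_+-\Big(\kappa+\frac1\tau\Big)t\Big)_+.
\end{equation}
\end{prop}
\begin{proof}
Fix rational numbers $b<c_0\le c_1$ and $\lambda$, and put
\[
c(t)=\max\{c_0+t/\tau,\ c_1+\lambda t\}.
\]
Then $c(0)=c_1$ and $c'\ge\lambda$ a.e. Let $B$ be a ball compactly contained in the base, on which $\lambda\ge-\kappa$, and such that $L(v_0;B)<\infty$.

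We take a Lipschitz function $\Lambda:\bR\to[0,1]$, equal to $1$ on $(-\infty,b]$ and to $0$ on $[c_0,\infty)$. We also take $\chi\in C_c^\infty(B;[0,1])$ with $\chi=1$ on $\frac12B$. The function $f=\chi\Lambda(v_0)$ satisfies
\[
\|\delta_\xi f\|_{L^q}^q\le C\int_B\beta(\delta_\xi v_0)\,dx'+C_\chi|\xi|^q.
\]
Since $q>\theta$, Lemma \ref{cut} applies with $L\le CL(v_0;B)$. Here and below $C$ is independent of $B$, $\delta$ and $m$. Let $\eps=\eps_m$ and $\eta=\eta_m$ be given by that lemma. We use Lemma \ref{cal} with
\[
w=c(t),\qquad\zeta=-\nu,\qquad\varphi=\frac2{\eps^2}\,\eta(x')^2(\eps-s)_+.
\]

Consider the boundary term in \eqref{key}. If $\gamma\psi>0$ and $v_0<c_0$, then $\gamma u(t)>c_0+t/\tau\ge v(t)$, and so $[z\cdot\nu]=-1=\zeta\cdot\nu$. If $v_0\ge c_0$, then $f=0$. Thus the boundary term is at most $C\eps^{-1}|\{\eta>0,\ f=0\}|$.

For the last term in \eqref{key} we use $\nabla s=W\zeta$ and $1-z\cdot\zeta\ge\frac12|z-\zeta|^2$. In the layer $0<s<\eps$ they give
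\[
-(z-\zeta)\cdot\nabla\varphi\le-\frac{\eta^2}{\eps^2}|z-\zeta|^2+\frac4\eps\,\eta|\nabla\eta|\,|z-\zeta|\le4|\nabla\eta|^2.
\]
Since $\di z=u_t$, $\di\zeta=-\kappa\le c'$ and $0\le\psi\le1$, we arrive at
\[
\frac d{dt}\int_\Omega\varphi\,G(u-c(t))\le\int_\Omega\varphi\psi\,(u_t+\kappa)\le\frac C\eps|\{\eta>0,\ f=0\}|+4\eps\int|\nabla\eta|^2\,dx'.
\]

We integrate in time and let $m\to\infty$. For $w\in BV(\Omega)$, the averages $2\eps^{-2}\int_0^\eps(\eps-s)w(\cdot,s)\,ds$ converge to $\gamma w$ in $L^1(B)$. We apply this to $G(u(t)-c(t))$ and $G(u_0-c_1)$. The function $\eta_m$ equals one on $\frac12B\cap\{v_0\le b\}$, except on a set controlled by Lemma \ref{cut}. After letting $\delta\to0$, we obtain
\[
\int_{\frac12B\cap\{v_0\le b\}}\min\{1,G(\gamma u(t)-c(t))\}\,dx'\le\int_BG(\gamma u_0-c_1)\,dx'+C(1+t)L(v_0;B).
\]
Now we divide by $|B|$ and shrink $B$ to its center. By the Lebesgue differentiation theorem and the $q$-regularity of $v_0$, at a.e.\ point of the base
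\[
v_0\le b,\quad\gamma u_0\le c_1,\quad\lambda>-\kappa\qquad\Longrightarrow\qquad\gamma u(t)\le c(t).
\]
The parameters range over a countable set. Therefore, almost everywhere,
\[
\gamma u(t)\le\max\big\{v_0+t/\tau,\ \max\{\gamma u_0,v_0\}-\kappa t\big\},
\]
and this is \eqref{one}.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Gap estimate]\label{main}
Let $U$ be the solution with initial datum $(u_0,v_0)\in D(E)$, and let $\Gamma'\subset\Gamma$ be relatively open. Assume one of the following:
\begin{enumerate}
\item[(i)] $v_0\in BV_{loc}(\Gamma')$;
\item[(ii)] $v_0\in W^{\sigma,p}_{loc}(\Gamma')$, where $0<\sigma<1$, $1\le p<\infty$ and $\sigma p\ge\theta$;
\item[(iii)] $v_0$ is continuous at a.e.\ point of $\Gamma'$.
\end{enumerate}
Then, for every $t\ge0$,
\begin{equation}\label{gap}
J(t)_\pm\le\Big(J(0)_\pm-\Big(\kappa+\frac1\tau\Big)t\Big)_+\qquad\text{a.e.\ on }\Gamma'.
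\end{equation}
In particular, \eqref{intro} holds on $\Gamma'$.
\end{thm}
\begin{proof}
By symmetry it suffices to treat the upper sign, and we may work in one chart. We write $k=\kappa+1/\tau$ and $C_0=2/\tau+\sup|k|$.

Suppose first that $v_0$ is $q$-regular. By Lemma \ref{classes}, this covers (i) and (ii). By Proposition \ref{prop}, we may apply Proposition \ref{step} starting from any time. Thus, for $0\le r<r'$, almost everywhere,
\begin{equation}\label{two}
J(r')\le\big(J(r)_+-k(r'-r)\big)_++\Big(\frac{r'-r}\tau-v(r')+v(r)\Big)\le J(r)_++C_0(r'-r).
\end{equation}
Fix $t>0$ and an integer $M$. Put $h=t/M$, $t_i=ih$ and $S_i=\{J(t_{i+1})>C_0h\}$. By the second bound in \eqref{two}, for each $r\in(t_i,t_{i+1})$ we have $J(r)>0$ a.e.\ on $S_i$. Then \eqref{speed} gives $v(t_{i+1})-v(t_i)=h/\tau$ a.e.\ on $S_i$. Inserting this in the first bound in \eqref{two}, we find
\[
J(t_{i+1})_+\le\max\big\{C_0h,\ (J(t_i)_+-kh)_+\big\}\qquad\text{a.e.\ on the base}.
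\]
By induction, $J(t_i)_+\le(J(0)_+-kt_i)_++C_0h$. We take $i=M$ and let $M\to\infty$.

Now we assume (iii). Almost every point of $\Gamma'$ has a chart on whose base $v_0$ is bounded, and hence Riemann integrable. Given $\delta>0$, we choose $\tilde v_0\ge v_0$ which is Lipschitz on the base, equals $v_0$ elsewhere, and satisfies $\int_\Gamma(\tilde v_0-v_0)<\delta$. Let $\tilde U$ be the solution starting from $(u_0,\tilde v_0)$, and let $\tilde J$ be its gap. Corollary \ref{comp}(a) and the case already proved give
\[
J(t)\le\tilde J(t)+\tilde v(t)-v(t)\le(J(0)_+-kt)_++\tilde v(t)-v(t)
\]
on the base. The same corollary gives $\|\tilde v(t)-v(t)\|_{L^1(\Gamma)}<\delta$. We let $\delta\to0$.
\end{proof}

\section{Calibrability and coherence}\label{sfacet}

We recall the setting of \cite[Section 6]{GNRS}. A \emph{facet} is a compact set $F\subset\bar\Omega$ with Lipschitz boundary, together with a continuous function $\chi:\Omega\setminus F\to\{\pm1\}$. We write $\Gamma_F=\partial F\cap\Gamma$. A \emph{Cahn--Hoffman field} is a field $z\in X_2(\operatorname{int}F)$ such that
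\[
|z|\le1,\qquad[z\cdot\nu_F]=\chi\ \text{ on }\partial F\cap\Omega,\qquad[z\cdot\nu]=0\ \text{ on }(F\cap\partial\Omega)\setminus\Gamma.
\]
The facet is \emph{admissible} if such a field exists. In this case the functional
\[
I_\tau(z)=\int_F(\di z)^2+\frac1\tau\int_{\Gamma_F}[z\cdot\nu]^2
\]
has a minimizer among Cahn--Hoffman fields. The functions $V=\di z$ and $V_\Gamma=-[z\cdot\nu]/\tau$ do not depend on the choice of the minimizer. They represent the velocities of the facet and of the boundary value. The facet is \emph{calibrable} if $V$ and $V_\Gamma$ are constant. It is \emph{$(\tau,\Gamma)$-coherent} if the mean value of $V$ over $F$ equals the mean value of $V_\Gamma$ over $\Gamma_F$.

We work on the interior of the contact set,
\[
\Gamma_F^\circ=\{y\in\Gamma:\ \Omega\cap B_r(y)\subset F\text{ for some }r>0\}.
\]
The remaining points of $\Gamma_F$ are those where the edge $\partial F\cap\Omega$ reaches $\Gamma$. If they form a null set, the next theorem holds a.e.\ on $\Gamma_F$.

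\begin{thm}\label{facet}
Let $(F,\chi)$ be admissible, and let $z$ be a minimizer of $I_\tau$. Then $V$ is bounded and of bounded variation near each point of $\Gamma_F^\circ$, and
\begin{equation}\label{fgap}
|\gamma V-V_\Gamma|\le\Big(\kappa+\frac1\tau\Big)_-\qquad\text{a.e.\ on }\Gamma_F^\circ.
\end{equation}
In particular, $\tau\gamma(\di z)+[z\cdot\nu]=0$ a.e.\ on $\Gamma_F^\circ\cap\{\kappa\ge-1/\tau\}$. Moreover, each $y\in\Gamma_F^\circ$ with $\kappa(y)>-1/\tau$ has a neighbourhood on which $\operatorname*{ess\,sup}|[z\cdot\nu]|<1$.
\end{thm}
\begin{proof}
Fix $y\in\Gamma_F^\circ$ and a chart $Z$ centered at $y$, with $Z\cap\Omega\subset F$.

\emph{Step 1. The optimality condition.} Let $\varphi\in C_c^1(Z;[0,1])$, and let $X$ be a $C^1$ vector field with $|X|\le1$. Then $z+\varphi(X-z)$ is a Cahn--Hoffman field, and minimality gives
\begin{equation}\label{EL}
\int_\Omega V\di(\varphi(X-z))-\int_\Gamma\varphi V_\Gamma\,(X\cdot\nu-[z\cdot\nu])\ge0.
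\end{equation}
Let $Z'$ be a smaller chart on which $\varphi=1$. For $X$ compactly supported in $Z'\cap\Omega$, we see that $\int V\di X$ is bounded below independently of $X$. Hence $V\in BV(Z'\cap\Omega)$.

Now we take $\varphi$ supported in $Z'$, apply \eqref{GG} to \eqref{EL}, and optimize over $X$. We obtain
\[
\int_\Omega\varphi\,(z,DV)-\int_\Gamma\varphi\,(\gamma V-V_\Gamma)[z\cdot\nu]\ge\int_\Omega\varphi\,|DV|+\int_\Gamma\varphi\,|\gamma V-V_\Gamma|.
\]
As $|z|\le1$, it follows that $(z,DV)=|DV|$ and $\tau V_\Gamma\in\Sgn(\gamma V-V_\Gamma)$ in $Z'$. The last relation means that
\begin{equation}\label{proj}
V_\Gamma=\max\{-1/\tau,\ \min\{\gamma V,1/\tau\}\}.
\end{equation}

\emph{Step 2. A barrier.} Let $\lambda>-\kappa(y)$. For small $\alpha,r>0$ we put
\[
h=\alpha(r^2-|x'|^2)-s,\qquad\zeta=-(1-\alpha h_+)\frac{\nabla h}{|\nabla h|}.
\]
On the cap $\Omega\cap Z'\cap\{h>0\}$ we have
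\[
\di\zeta+\alpha|\nabla h|=-\kappa(x')+O(\alpha)\le\lambda,\qquad-(z-\zeta)\cdot\nabla h\le\alpha h|\nabla h|.
\]
On its closed base $\{|x'|\le r,\ s=0\}$ we have $\zeta\cdot\nu>-1$. Indeed, $|\zeta|<1$ at $x'=0$, and at the other points $\nabla h$ is not parallel to $\nu$. Thus $\zeta\cdot\nu\ge-\omega$ on this set, for some $\omega\in(0,1)$.

We set $c=\max\{\lambda,\omega/\tau\}$. By \eqref{proj}, wherever $\gamma V>c$ we have $[z\cdot\nu]=-\tau V_\Gamma\le-\omega$. We apply Lemma \ref{cal} to $V$, with $w=c$ and $\varphi=h_+$. The boundary term is nonpositive, so
\[
\int h_+\,\Theta(V-c)\,(V-\lambda)\,dx\le0.
\]
Since $c\ge\lambda$, this forces $V\le c$ a.e.\ in the cap. The same argument applies to $-V$ and $-z$. Hence
\begin{equation}\label{Vbound}
|V|\le\max\{\lambda,\omega/\tau\}\qquad\text{near }y.
\end{equation}

By continuity of $\kappa$ and a countable covering, $|\gamma V|\le\max\{-\kappa,1/\tau\}$ a.e.\ on $\Gamma_F^\circ$. Together with \eqref{proj}, this is \eqref{fgap}. If $\kappa(y)>-1/\tau$, we may take $\lambda<1/\tau$, and the last claim follows from \eqref{proj} and \eqref{Vbound}.
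\end{proof}

\begin{cor}
A calibrable facet is $(\tau,\Gamma)$-coherent as soon as $\kappa(y)\ge-1/\tau$ at a single point $y\in\Gamma_F^\circ$.
\end{cor}
\begin{proof}
By \eqref{Vbound}, the constant $V$ satisfies $|V|\le\lambda$ for every $\lambda>1/\tau$. Then \eqref{proj} gives $V_\Gamma=V$.
\end{proof}

Without calibrability, the mean value of $V$ over $F$ need not reflect its trace. For this reason Conjecture 6.9 of \cite{GNRS} fails as stated.

\begin{prop}\label{cheese}
Let $\Omega$ be a ball, $\Gamma=\partial\Omega$ and $\tau>0$. There is a connected admissible facet with smooth boundary and with $\Gamma_F=\Gamma$ which is not $(\tau,\Gamma)$-coherent.
\end{prop}
\begin{proof}
Remove from $\bar\Omega$ a family of $M$ open balls of radius $cM^{-1/N}$, whose closures are disjoint and contained in $\Omega$. This is possible for all $M$ if $c>0$ is small. Call the remaining set $F$, and let $\chi=1$. A smooth extension of $\nu_F$ shows that the facet is admissible.

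The area of $\partial F\cap\Omega$ is of order $M^{1/N}$. For large $M$ it exceeds $\cH^n(\Gamma)+|\Omega|/\tau$. Then
\[
\int_FV=\cH^n(\partial F\cap\Omega)+\int_\Gamma[z\cdot\nu]>\frac{|F|}\tau.
\]
So the mean value of $V$ is larger than $1/\tau$, while $V_\Gamma\le1/\tau$.
\end{proof}

\section{Boundary layer detachment}\label{sex}

We show that neither the rate in \eqref{gap} nor the exponent $\theta$ can be improved. Both constructions are local, and they work for arbitrary $\Omega$, $\Gamma$ and $\tau$.

\subsection{The role of the curvature}

\begin{thm}\label{concave}
Let $y\in\Gamma$, $\lambda<-\kappa(y)$ and $J_0\ge0$. There are $u_0\in C^2(\bar\Omega)$ and $t_0>0$ such that the solution with $v_0=\gamma u_0-J_0$ satisfies
\[
J(t)\ge J_0+(\lambda-1/\tau)\,t\qquad\text{for }0\le t\le t_0,
\]
a.e.\ in a fixed neighbourhood of $y$. In particular, if $\kappa(y)<-1/\tau$, then some $C^2$ data with $J(0)=0$ detach instantly.
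\end{thm}
\begin{proof}
We work in a chart centered at $y$, and put $h=s-\alpha(|x'|-r)_+^3$. We fix first $r$ and then $\alpha>0$ so small that $\di(\nabla h/|\nabla h|)\ge\lambda$ for $|x'|\le3r$. Let $D=\{|x'|<2r,\ 0<s<r\}$, and choose $u_0\in C^2(\bar\Omega)$ equal to $2s$ near $\bar D$.

Let $\partial'D$ be the union of the top and the lateral boundary of $D$. The set $\Sigma=\partial'D\cap\{h\ge0\}$ is a compact subset of $\Omega$, and $u_0-h\ge s>0$ on it. We cover $\Sigma$ by finitely many small balls and apply the lower bound of Corollary \ref{comp}(b) in each. This gives $t_0>0$ and a neighbourhood $O$ of $\Sigma$ such that $u(t)\ge h+\lambda t$ in $O$ for $t\le t_0$.

We set $\varphi=h_+\min\{1,M\dist(\cdot,\partial'D)\}$ in $D$, and $\varphi=0$ elsewhere. For large $M$ we have $\varphi=h_+$ in $D\setminus O$. Moreover, $\varphi=0$ on $\partial\Omega$. We apply Lemma \ref{cal} to $-u$ and $-z$, with $w=-h-\lambda t$ and $\zeta=-\nabla h/|\nabla h|$. The function $\psi=\Theta(h+\lambda t-u)$ vanishes in $O$. Hence, for a.e.\ $t\le t_0$,
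\[
\frac d{dt}\int_D\varphi\,G(h+\lambda t-u)=\int_D\varphi\psi\,(\lambda-\di z)\le\int_{D\cap\{h>0\}}\psi\,(z\cdot\nabla h-|\nabla h|)\le0.
\]
Since $h\le u_0$ in $D$, we conclude that $u(t)\ge h+\lambda t$ in $D\cap\{h>0\}$. For $|x'|<r$ this gives $\gamma u(t)\ge\lambda t$, while $v(t)\le-J_0+t/\tau$ by \eqref{speed}.
\end{proof}

\subsection{The role of the regularity}

In the next example $v_0$ equals one on a set of positive measure, but it vanishes on many small holes. The holes pull the bulk down faster than the boundary value can follow.

\begin{thm}\label{rough}
Let $K>1/\tau$. There is a function $0\le u_0\le1$ such that
\[
u_0\in W^{1,p}(\Omega)\ \text{ for all }p<1+\theta,\qquad v_0:=\gamma u_0\in W^{\sigma,p}(\Gamma)\ \text{ whenever }\sigma p<\theta,
\]
with the following property. For some $t_0>0$ and some set $S\subset\Gamma$ of positive measure,
\[
v(t)-\gamma u(t)\ge(K-1/\tau)\,t\qquad\text{a.e.\ on }S,\text{ for }0\le t\le t_0.
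\]
\end{thm}
\begin{proof}
We work in any chart $Z$. For large integers $j$ we put
\[
\varrho_j=j^22^{-j},\qquad\delta_j=\begin{cases}2^{-3j/2}&\text{if }n=1,\\ 2^{-j}/j&\text{if }n\ge2,\end{cases}\qquad\ell_j=\delta_j\varrho_j^{-1/n}.
\]
Then $\delta_j<\ell_j$ and $\ell_j\to0$. Let $x'_{ij}$ be the points of the lattice $(\ell_j/\sqrt n)\mathbb Z^n$. The closed balls of radius $\ell_j/2$ around them cover $\bR^n$, and the balls of radius $\ell_j$ have bounded overlap. We call the balls $B_{\delta_j}(x'_{ij})$ the \emph{holes of generation $j$}.

\emph{Step 1. Vector fields.} Let $\kappa_*$ be the supremum of $|\kappa|$ in the chart, and let $A_j=\{2^{-j}<s<2^{1-j}\}$. We construct fields $\zeta_j\in X_2(Z\cap\Omega)$ such that
\begin{equation}\label{zj}
|\zeta_j|\le1,\qquad\di\zeta_j\le\kappa_*-c_*j^2\,\mathbf 1_{A_j},\qquad[\zeta_j\cdot\nu]=1\ \text{ outside the holes of generation }j,
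\end{equation}
where $c_*=c_*(n)>0$.

We drop the index $j$. Put $a=2^{-j}/\log(\ell/\delta)$ and note that $a\ge2^{-j}/j$. Consequently $a\ge\delta$ if $n\ge2$, and $a^2\ge\delta\ell$ if $n=1$. The radius $r(s)=\delta e^{s/a}$ grows from $\delta$ to $\ell$ as $s$ runs through $[0,2^{-j}]$. Fix $\phi\in C_c^\infty(B_1;[0,1])$ with $\phi=1$ on $B_{1/2}$. For $0\le s\le2^{-j}$ we define
\[
m_i=\Big(\frac\delta{r(s)}\Big)^n\phi\Big(\frac{x'-x_i'}{r(s)}\Big),\qquad X_i=\frac{x'-x_i'}a\,m_i.
\]
A direct computation gives $\partial_sm_i+\di_{x'}X_i=0$. Moreover,
\[
|X_i|^2\le a^{-2}\delta^nr(s)^{2-n}m_i\le m_i.
\]
Hence $m=\sum_im_i$ and $X=\sum_iX_i$ satisfy $m\le C$ and $|X|^2\le Cm$. The function $m(\cdot,0)$ vanishes outside the holes, while $m(\cdot,2^{-j})\ge(\delta/\ell)^n=\varrho_j$ everywhere.

For $s>2^{-j}$ we put $X=0$ and $m(x',s)=(2-2^js)_+\,m(x',2^{-j})$. Since $m$ is continuous, we have
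\[
\partial_sm+\di_{x'}X\le-j^2\,\mathbf 1_{A_j}
\]
in the sense of distributions, and the left-hand side is a bounded function. In Cartesian components, we set
\[
\zeta_j=\nu+c_*\,(X,\ m+X\cdot\nabla g).
\]
Then $\di\zeta_j=\kappa+c_*(\partial_sm+\di_{x'}X)$ and $\zeta_j\cdot\nu=1-c_*m/W$. Finally,
\[
|\zeta_j|^2\le1-2c_*m/W+Cc_*^2m\le1
\]
if $c_*$ is small. This proves \eqref{zj}.

\emph{Step 2. The initial datum.} Fix $b_0\in C_c^\infty(\bR^N;[0,1])$, equal to one on $B_1$ and supported in $B_2$. In $Z\cap\Omega$ we define
\[
u_*=1-\sup_{j\ge j_0}\,\sup_i\,b_0\Big(\frac{(x'-x'_{ij},\,s)}{\delta_j}\Big).
\]
At most $C\ell_j^{-n}$ bumps of generation $j$ meet the chart. We use $|\sup a_i-\sup a_i'|^p\le\sum|a_i-a_i'|^p$ and scaling, and obtain
\[
\int|\nabla u_*|^p\le C\sum_j\varrho_j\delta_j^{1-p},\qquad[\gamma u_*]^p_{W^{\sigma,p}}\le C\sum_j\varrho_j\delta_j^{-\sigma p}.
\]
By the choice of $\delta_j$, these series converge if $p-1<\theta$ and if $\sigma p<\theta$, respectively. The trace of $u_*$ vanishes on all holes of generations $j\ge j_0$. It equals one outside a set of measure at most $C\sum_{j\ge j_0}\varrho_j$. So, for large $j_0$, the set $\{\gamma u_*=1\}$ has a density point $y$ in the chart.

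We choose $j_1\ge j_0$ with
\begin{equation}\label{j1}
(K+\kappa_*)\sum_{j\ge j_1}j^{-2}\le c_*.
\end{equation}
Let $0\le b\le1$ be a smooth, radially nonincreasing function centered at $y$, which equals one near $y$ and has compact support in $Z\cap\{s<2^{1-j_1}\}$. We put $u_0=bu_*$ and $S=\{v_0=1\}$. This set has positive measure.

\emph{Step 3. The decay of $u$.} By Corollary \ref{comp}(b) and \eqref{speed}, there is $t_0\in(0,1/(2K))$ such that, for $t\le t_0$, we have $u(t)\le1/2$ outside the support of $b$ and $v(t)\le1/2$ on the holes. For such $t$, the function $\psi=\Theta(u-1+Kt)$ vanishes outside the support of $b$.

We apply Lemma \ref{cal} with $w=1-Kt$ and $\zeta=\zeta_j$, $j\ge j_1$. We take $\varphi$ supported in $Z$ and equal to one near the support of $b$. The boundary term is nonpositive. Indeed, outside the holes $[\zeta_j\cdot\nu]=1$. On the holes, $\gamma\psi>0$ implies $\gamma u>1/2\ge v$, and then $[z\cdot\nu]=-1$. Therefore, by \eqref{zj},
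\[
\int_\Omega\psi\,(u_t+K)\le(K+\kappa_*)\int_\Omega\psi-c_*j^2\int_{A_j}\psi\qquad\text{for all }j\ge j_1.
\]
Since $\int_\Omega\psi=\sum_{j\ge j_1}\int_{A_j}\psi$, condition \eqref{j1} shows that the right-hand side is nonpositive for at least one $j$. Thus $\int_\Omega G(u-1+Kt)$ does not increase on $[0,t_0]$. It vanishes initially, so $u(t)\le1-Kt$. On the other hand, $v(t)\ge1-t/\tau$ on $S$ by \eqref{speed}.
\end{proof}

We can now combine the positive and the negative results.

\begin{cor}\label{final}
Let $1\le p<\infty$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every $(u_0,v_0)\in D(E)$ with $u_0\in W^{1,p}(\Omega)$ and $v_0=\gamma u_0$, we have $\gamma u(t)=v(t)$ a.e.\ on $\Gamma$ for all $t\ge0$.
\item[(b)] We have $\kappa\ge-1/\tau$ on $\Gamma$, and $p\ge5/3$ if $N=2$, $p\ge2$ if $N\ge3$.
\end{enumerate}
\end{cor}
\begin{proof}
If (b) holds, then $v_0\in W^{1-1/p,p}(\Gamma)$ and $(1-1/p)p\ge\theta$. So (a) follows from Theorem \ref{main}(ii). If the condition on $\kappa$ fails, Theorem \ref{concave} contradicts (a). If the condition on $p$ fails, Theorem \ref{rough} does.
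\end{proof}

\end{document}
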